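\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{THEOREM}{Theorem}
\renewcommand\theTHEOREM{\Alph{THEOREM}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\renewcommand\theenumi{\roman{enumi}}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\chr}{char}
\newcommand{\oJ}{{\overline J}}
\newcommand{\oP}{{\overline P}}
\newcommand{\ocJ}{{\overline{\mathcal J}}}
\newcommand{\tC}{{\tilde C}}
\newcommand{\tJ}{{\tilde J}}
\newcommand{\tY}{{\tilde Y}}
\newcommand{\tg}{{\tilde g}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
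\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\FF}{{\mathfrak F}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\kkk}{{\Bbbk}}

\begin{document}

\title{The index theorem for compactified Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\oJ$ be the compactified Jacobian of an integral projective curve of genus $g$ with planar singularities, in characteristic zero or greater than $g$. Arinkin computed the cohomology of topologically trivial line bundles on $\oJ$. We treat all line bundles. The Fourier--Mukai transform of each of them is a Cohen--Macaulay sheaf placed in a single degree, and the Riemann--Roch formula and the index theorem hold on $\oJ$ in the same form as on an abelian variety. We also determine the N\'eron--Severi group of $\oJ$.
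\end{abstract}

\maketitle

\section*{Introduction}

A line bundle $N$ on an abelian variety of dimension $g$ has a signature $(n_+,n_0,n_-)$, which governs its cohomology. By the theorems of Mumford \cite[\S16]{Mum} and Kempf \cite{Ke}, we have $\chi(N)=(N^g)/g!$ and
\begin{equation}\label{eq:main}
Rp_{1,*}(P\otimes p_2^*N)\simeq\cE_N[-n_--n_0].
\end{equation}
Here $P$ is the Poincar\'e bundle, and $\cE_N$ is a vector bundle on a translate of an abelian subvariety of codimension $n_0$.

Now replace the abelian variety by the compactified Jacobian $\oJ$ of an integral curve $C$ with planar singularities. The main theorem of Arinkin's paper \cite{A1} is \eqref{eq:main} for $N=O$. It gives the cohomology of the bundles in $\Pic^0(\oJ)$ and identifies this group with the Jacobian $J$. Later, Arinkin \cite{A2} extended $P$ to the kernel of an autoequivalence of the derived category of $\oJ$. Melo, Rapagnetta and Viviani \cite{MRV1,MRV2} carried both results over to reduced curves.

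Outside $\Pic^0(\oJ)$, the results known to us concern ample bundles. In characteristic zero, the positive powers of the theta bundle have no higher cohomology, by relative Kodaira vanishing on the universal compactified Jacobian. For nodal curves there is Alexeev's vanishing theorem on stable semiabelic varieties \cite{Al}; see \cite{BM,Bh} for recent related computations.

In this paper we attach a signature to every line bundle on $\oJ$ and prove \eqref{eq:main}, with $\cE_N$ Cohen--Macaulay of codimension $n_0$. The classical proof does not apply, because $\oJ$ has no group law. Neither does the proof of \cite{A1}, because $N$ need not extend to a smoothing of $C$. Instead, we pass from $N$ to $N\otimes\Theta$, where $\Theta$ is the theta bundle, and measure the drop in the top degree of cohomology. The key point is that if $N$ is degenerate at a singular point of $C$, then its Fourier--Mukai transform is supported on sheaves that are invertible at that point.

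\begin{remarks*}
(i) We assume that the characteristic is zero or greater than $g$; the case $N=O$ in \cite{A1} needs no such assumption. The proofs of Theorems~\ref{th:A} and~\ref{th:B} use it only to quote the equivalence of \cite{A2,MRV2}.

(ii) Integrality of $C$ cannot be dropped. A cycle of two rational curves is its own fine compactified Jacobian, and every line bundle of bidegree $(3,-2)$ on it has $h^0=2$ and $h^1=1$.

(iii) Several ideas are borrowed. Playing duality against the stratification by geometric genus is the method of \cite{A1}. Descent along the Abel correspondence was used for double points by Esteves, Gagn\'e and Kleiman \cite{EGK}. Our inductive step refines the argument for preservation of vanishing of Pareschi and Popa \cite{PP}. For smooth curves, Proposition~\ref{pp:theta} is part of Mukai's action of $SL_2(\ZZ)$ \cite{Muk}.
\end{remarks*}

\section{Main results}

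Let $C$ be an integral projective curve of arithmetic genus $g$ with planar singularities over an algebraically closed field $\kkk$. Throughout, $\chr\kkk=0$ or $\chr\kkk>g$.

Let $\Sigma\subset C$ be the singular set, put $C^0=C-\Sigma$, and fix $c_0\in C^0$. Let $\nu:\tC\to C$ be the normalization, $\tg$ its genus and $\tJ$ its Jacobian. The kernel of $\nu^*:J\to\tJ$ is a product $G=\prod_{s\in\Sigma}G_s$ of connected affine groups. Set $\delta_s=\dim G_s$ and $\delta=\sum\delta_s=g-\tg$.

The variety $\oJ$ parametrizes torsion-free sheaves of rank one and degree zero. For $L\in J$, we write $t_L(F)=L\otimes F$. If $L=O(\sum a_ix_i)$ with $x_i\in C^0$, then $P_L$ is the line bundle on $\oJ$ with fibers $\bigotimes F_{x_i}^{\otimes a_i}$. These bundles form the Poincar\'e bundle $P$ on $J\times\oJ$. Let $\oP$ be Arinkin's extension of $P$ to $\oJ\times\oJ$, recalled in Section~\ref{sc:poincare}, and put
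\[\FF(E)=Rp_{1,*}(\oP\otimes p_2^*E).\]

A line bundle $\kappa$ of degree $g-1$ on $C$ defines the theta bundle $\Theta$, with fibers $\det R\Gamma(F\otimes\kappa)^{-1}$. It is ample \cite{So}. Its canonical section $\theta$ vanishes where $H^0(F\otimes\kappa)\ne0$.

A line bundle $N$ on $\oJ$ has the following invariants.
\begin{itemize}
\item Since $L\mapsto P_L$ is an isomorphism $J\to\Pic^0(\oJ)$ \cite{A1}, the formula
\[t_L^*N\otimes P_{\phi_N(L)}\simeq N\]
defines a morphism $\phi_N:J\to J$. It is a homomorphism, because the bundles $P_L$ are translation invariant. The sign is chosen so that $\phi_\Theta=1$.
\item Let $\iota:\tJ\to\oJ$ be the map $M\mapsto\nu_*M(-\delta c_0)$. Then $\phi_N$ induces the symmetric endomorphism $\phi_{\iota^*N}$ of $\tJ$. Its eigenvalues $\lambda_1,\dots,\lambda_\tg$ are the real numbers defined by
\[\chi(\iota^*(N\otimes\Theta^x))=\prod_{i\le\tg}(x+\lambda_i).\]
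\item Let $s\in\Sigma$, and let $F''\subset F$ be torsion-free sheaves of rank one with $\deg F=1$ and $F/F''\simeq\kkk(s)^2$. The intermediate sheaves give a map $\PP^1\to\oJ$, which we call a \emph{Hecke line at $s$}. The degree of $N$ is the same on all such lines (Proposition~\ref{pp:degrees}). We denote it by $d_s=d_s(N)$.
\end{itemize}
Let $\lambda_{\tg+1},\dots,\lambda_g$ be the integers $d_s$, each repeated $\delta_s$ times. Let $n_+$, $n_0$ and $n_-$ be the numbers of positive, zero and negative terms among $\lambda_1,\dots,\lambda_g$. Tensoring $N$ with $\Theta$ adds $1$ to every $\lambda_i$.

\begin{THEOREM}\label{th:A}
Let $N$ be any line bundle on $\oJ$.
\begin{enumerate}
\item $\FF(N)\simeq\cE_N[-n_--n_0]$, where $\cE_N$ is a nonzero Cohen--Macaulay sheaf of pure codimension $n_0$. Every component of its support meets $J$.
\item $\chi(\FF(N)\otimes\Theta^m)=\prod_{i=1}^g(m\lambda_i-1)$ for all $m\in\ZZ$.
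\item Suppose that the nonzero $d_s$ are invertible in $\kkk$, as is automatic in characteristic zero. Then $\cE_N|_J$ is a vector bundle on a coset of a smooth closed subgroup $J_N\subset J$ with identity component $\phi_N(J)$. Its rank is
\[r_N=\frac{(g-n_0)!}{(\Theta^{g-n_0}\cdot\overline{J_N})}\prod_{\lambda_i\ne0}|\lambda_i|.\]
\end{enumerate}
\end{THEOREM}

For $N=O$, all $\lambda_i$ vanish, and $\cE_N$ is the structure sheaf of the origin $\zeta\in J$. This is the main theorem of \cite{A1}. In general, the fiber of $\FF(N)$ at $\zeta$ gives the cohomology of $N$.

\begin{THEOREM}\label{th:B}
Let $N$ be any line bundle on $\oJ$.
\begin{enumerate}
\item $\chi(N)=(N^g)/g!=\prod_i\lambda_i=\chi(\iota^*N)\prod_sd_s^{\delta_s}$.
\item Either $N$ is acyclic, or $H^i(\oJ,N)\ne0$ exactly for $n_-\le i\le n_-+n_0$. In particular, if $\chi(N)\neq0$, the only nonzero group is $H^{n_-}(\oJ,N)$.
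\item Under the hypothesis of Theorem~\ref{th:A}(iii), $N$ is acyclic unless the coset is $J_N$ itself. In that case,
\[H^{n_-+i}(\oJ,N)\simeq\kkk^{r_N}\otimes\textstyle\bigwedge^i\Lie(J/J_N).\]
\item $N$ is ample if and only if all $\lambda_i$ are positive. Hence ample line bundles on $\oJ$ have no higher cohomology.
\end{enumerate}
\end{THEOREM}

Finally, we determine which invariants occur. Let $\alpha:C\to\oJ$ be the Abel map $c\mapsto I_c(c_0)$, so that $\alpha^*P_L\simeq L^{-1}$.

\begin{THEOREM}\label{th:C}
The map $N\mapsto(\phi_N,(d_s))$ identifies $\NS(\oJ)=\Pic(\oJ)/J$ with the group of all $(\phi,(d_s))\in\End(J)\oplus\ZZ^\Sigma$ such that
\begin{enumerate}
\item the endomorphism of $\tJ$ induced by $\phi$ is symmetric, and
\item for each $s\in\Sigma$, the map $(\phi-d_s)\circ\alpha:C^0\to J$ extends to $C^0\cup\{s\}$.
\end{enumerate}
The map $N\mapsto(\iota^*N,(d_s))$ embeds $\NS(\oJ)$ in $\NS(\tJ)\oplus\ZZ^\Sigma$. If $\kkk$ is the algebraic closure of a finite field, the image has finite index.
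\end{THEOREM}

In particular, $\NS(\oJ)$ is torsion-free. For $\chr\kkk>g$, this answers the question about $\Pic^\tau(\oJ)$ raised in \cite{A1}.

\section{The Poincar\'e sheaf}\label{sc:poincare}

We use the following theorem, proved in \cite{A2} in characteristic zero and in \cite{MRV2} for $\chr\kkk>g$.

\begin{theorem}\label{th:FM}
The bundle $P$ extends to a symmetric coherent sheaf $\oP$ on $\oJ\times\oJ$. Both $\oP$ and $\oP^\vee$ are flat over each factor with maximal Cohen--Macaulay fibers, and the same holds in families of curves. The fibers satisfy $\oP_F^\vee\simeq\oP_{F^\vee}$, and $(t_L\times\mathrm{id})^*\oP\simeq\oP\otimes p_2^*P_L$. The functor $\FF$ is an autoequivalence of $D^b_{coh}(\oJ)$, whose inverse has kernel $\oP^\vee[g]$.
\end{theorem}

It follows that $\FF(O_\zeta)\simeq O$ and $\FF(O)\simeq O_\zeta[-g]$, and that
\begin{gather}
\FF(t_L^*E\otimes P_M)\simeq t_M^*\FF(E)\otimes P_L^{-1},\label{eq:exchange}\\
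R\Gamma(E\otimes^L\FF(E'))\simeq R\Gamma(\FF(E)\otimes^LE').\label{eq:parseval}
\end{gather}
For a line bundle $N$, the complex $\FF(N)$ is perfect, with fiber $R\Gamma(N\otimes\oP_F)$ at $F$.

Let $\cC\to B$ be a smooth connected chart, containing $C$, of the stack of integral curves with planar singularities. Let $p:\ocJ\to B$ be its compactified Jacobian. We need the following facts from \cite[\S\S3--4]{A1}. The base $B$ is smooth, and the curves with invariant $\delta\ge j$ form a closed subset of codimension at least $j$. The morphism $p$ is flat and projective, its fibers are integral local complete intersections of dimension $g$, and its dualizing sheaf is pulled back from $B$. Replacing $B$ by an \'etale neighborhood of $[C]$, we assume that this sheaf is trivial and that $c_0$ and $\kappa$ extend to $\cC$.

On a Gorenstein scheme, we write $\DD=R\mathcal Hom(-,O)$.

\begin{lemma}\label{lm:duality}
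Let $X$ be $B$, or a product over $B$ of copies of $\cC$ and $\ocJ$.
\begin{enumerate}
\item Two reflexive sheaves of rank one on $X$ that are isomorphic on the generic fiber are isomorphic locally over $B$.
\item Let $\cK\in D^b_{coh}(X)$ satisfy $\cK\in D^{\ge0}$, $\DD\cK\in D^{\le0}$, and $\codim\supp H^j(\cK)\ge j+e$ for all $j>0$. If $e=1$, then $\DD\cK$ is a subsheaf of $H^0(\cK)^\vee$. If $e=2$, then $\DD\cK=H^0(\cK)^\vee$.
\end{enumerate}
\end{lemma}
\begin{proof}
The scheme $X$ is Gorenstein and regular in codimension one. Its fibers over $B$ are integral, so every vertical prime divisor is pulled back from $B$. This gives (i). For (ii), note that $\DD\tau_{>0}\cK\in D^{\ge e}$, and use the triangle $\DD\tau_{>0}\cK\to\DD\cK\to\DD H^0(\cK)$.
\end{proof}

We also use the map $\alpha_n:C^{[n]}\to\oJ$, $Z\mapsto I_Z(nc_0)$, from the Hilbert scheme of $C$. For $n\gg0$, it is a $\PP^{n-g}$-bundle \cite{AK}.

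\section{The Hecke correspondence}

\begin{lemma}\label{lm:orbit}
If $L\otimes F\simeq F$, then $L$ is trivial on the partial normalization $C_F=\mathrm{Spec}\,\mathcal End(F)$. Every nonempty closed $J$-invariant subset of $\oJ$ contains $\iota(\tJ)$, and is therefore connected.
\end{lemma}
\begin{proof}
The first claim follows from $\mathcal Hom(F,L\otimes F)=L\otimes\mathcal End(F)$. By Borel's theorem, a nonempty closed invariant subset contains a point $F$ fixed by $G$. Then $C_F=\tC$, so the orbit of $F$ is $\iota(\tJ)$. This applies to each connected component of the subset.
\end{proof}

Let $\cF$ be the universal sheaf on $C\times\oJ$, trivialized along $c_0$. The scheme $\cH=\PP(\cF)$ parametrizes inclusions $F'\subset F$ with $F\in\oJ$ and $F/F'\simeq\kkk(c)$. It has two maps
\[\pi=(c,F),\qquad\pi'=(c,F'(c_0))\]
to $C\times\oJ$, which are isomorphisms over $C^0\times\oJ$. The fibers of $\pi$ are projective spaces, and $\pi'$ sends their lines to Hecke lines. We use the same letter for a sheaf on $\oJ$ and for its pullback to $C\times\oJ$.

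\begin{proposition}\label{pp:hecke}
\begin{enumerate}
\item The fibers of $\cH\to C$ have dimension at most $g$. The locus $\oJ_a$ of sheaves that are non-invertible at $a$ or more points has dimension at most $g-a$.
\item $\cH$ is a local complete intersection of dimension $g+1$. Its relative version $\cH_B$ is flat over $B$.
\item $R\pi_*O_\cH=O$. Over any open subset of $C\times\oJ$, a line bundle on $\cH$ that is trivial on the fibers of $\pi$ is a pullback.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) We use the induction of \cite{ES}. Let $e_l$ be the dimension of the space of nested pairs of ideals of colengths $l$ and $l+1$ in $\kkk[[x,y]]$. If an ideal of colength $l\ge1$ has $r+1$ minimal generators, then the quotient has socle of dimension $r$. Such an ideal occurs in a $\PP^r$ of pairs of colengths $(l,l+1)$, and in a $\PP^{r-1}$ of pairs of colengths $(l-1,l)$. Hence $e_l\le e_{l-1}+1$, and so $e_l\le l$. It follows that the ideals of colength $l\geq 1$ form a family of dimension at most $l-1$.

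Thus the pairs $Z\subset Z'\subset C$ of lengths $(n,n+1)$ that differ at a given point form a family of dimension at most $n$. The subschemes $Z\in C^{[n]}$ that contain $a$ given points form a family of dimension at most $n-a$. Both claims follow by applying $\alpha_n$.

(ii) Near a point $z\in C\times\oJ$, embed $C$ in a smooth surface $S$. On $S\times\oJ$, the sheaf $\cF$ is the cokernel of an $m\times m$ matrix that vanishes at $z$. So $\cH$ is cut out in $\PP^{m-1}\times S\times\oJ$ by $m$ sections of $O(1)$. By (i), they form a regular sequence. The same description over $B$ gives flatness.

(iii) Let $\cM$ be a line bundle that is trivial on $\pi^{-1}(z)=\PP^{m-1}$. The derived fiber of $\cM$ over $z\in S\times\oJ$ has the sheaf $\bigwedge^i(O(-1)^m)$ in degree $-i$. Only $i=0$ and $i=m$ contribute to its hypercohomology, in degrees $0$ and $-1$ respectively. By base change and Nakayama's lemma, near $z$ the complex $R\pi_*\cM$ is a sheaf generated by one section, and this section has no zero on $\pi^{-1}(z)$.

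In particular, $O\to\pi_*O_\cH$ is surjective. It is injective because $C\times\oJ$ is reduced and $\pi$ is surjective. Both claims follow.
\end{proof}

Let $V_s\subset\oJ$ be the open set of sheaves that are invertible away from $s$.

\begin{proposition}\label{pp:degrees}
The integer $d_s(N)$ is well defined, and $d_s(\Theta)=1$. The homomorphism $\phi_N-d_s$ extends to a morphism $V_s\to J$, and it vanishes on $G_s$.
\end{proposition}
\begin{proof}
The sheaves that are not invertible at $s$ form a connected set by Lemma~\ref{lm:orbit}. The space of Hecke lines at $s$ is proper over this set, and its fibers are Grassmannians. So it is connected, and the degree of $N$ is constant on it. The restriction of $\Theta$ to a Hecke line is the tautological quotient $O(1)$.

After tensoring with $\Theta^{-d_s}$, we may assume that $d_s=0$. Then $\pi'^*N$ descends along $\pi$ to a line bundle on $C\times V_s$. This gives a morphism $V_s\to\Pic(C)$, which sends $L\in J$ to $\alpha^*t_L^*N\simeq\alpha^*N\otimes\phi_N(L)$. So $\phi_N$ extends to $V_s$.

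The elements of $G_s$ are subsheaves of colength $\delta_s$, with quotient supported at $s$, of the structure sheaf of the normalization of $C$ at $s$. Hence the closure of $G_s$ in $\oJ$ lies in $V_s$. This complete variety is mapped into the affine group $\phi_N(G_s)$, so it is mapped to a point.
\end{proof}

We need only a weak form of the Hecke eigenproperty of $\oP_F$.

\begin{proposition}\label{pp:summand}
The sheaf $F\boxtimes\oP_F$ is a direct summand of $R\pi'_*L\pi^*\oP_F$.
\end{proposition}
\begin{proof}
Let both $C$ and $F$ vary, and consider
\[\pi,\pi':\cH_B\times_B\ocJ\to X=\cC\times_B\ocJ\times_B\ocJ.\]
Both schemes are Gorenstein. By Proposition~\ref{pp:hecke}(i), the locus where $c$ is a singular point of its curve has codimension at least two in each of them. Outside this locus $\pi'$ is an isomorphism, so $\pi'^!O\simeq O$.

The sheaf $\pi^*\oP=L\pi^*\oP$ is flat over $\cH_B$ with maximal Cohen--Macaulay fibers. Hence it is maximal Cohen--Macaulay. Put $\cK=R\pi'_*\pi^*\oP$, so that $\DD\cK=R\pi'_*(\pi^*\oP)^\vee$. Both complexes lie in $D^{\ge0}$. Their sheaves $H^0$ are reflexive and dual to each other; call them $\cR$ and $\cR^\vee$.

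On the generic fiber, $\cR\simeq p_{13}^*\cF\otimes p_{23}^*\oP$ by the bilinearity of $P$. The right-hand side is maximal Cohen--Macaulay on $X$, since it is flat over the last factor with fibers $F\boxtimes\oP_F$. By Lemma~\ref{lm:duality}(i), the isomorphism holds on $X$ after shrinking $B$. In particular, $\DD(\cR^\vee)=\cR$.

Dualizing $\cR^\vee\to\DD\cK$ now gives a map $\cK\to\cR$. The composition $\cR\to\cK\to\cR$ is an isomorphism in codimension one, and hence everywhere. It remains to take the derived fiber over $F\in\ocJ$.
\end{proof}

\begin{proposition}\label{pp:invertible}
If $d_s(N)=0$, then every $F\in\supp\FF(N)$ is invertible at $s$.
\end{proposition}
\begin{proof}
Let $U=C^0\cup\{s\}$. By Proposition~\ref{pp:hecke}(iii), over $U$ we have $\pi'^*N\simeq\pi^*\cM$ for a line bundle $\cM$ on $U\times\oJ$. The projection formula and $R\pi_*O=O$ give
\[Rp_{U,*}(N\otimes R\pi'_*L\pi^*\oP_F)\simeq Rp_{U,*}(\cM\otimes\oP_F).\]
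The right-hand side is perfect, because $\cM\otimes\oP_F$ is flat over $U$. By Proposition~\ref{pp:summand}, the left-hand side has $F|_U\otimes R\Gamma(N\otimes\oP_F)$ as a direct summand. So if $R\Gamma(N\otimes\oP_F)\ne0$, the torsion-free sheaf $F$ has finite projective dimension at $s$. By the Auslander--Buchsbaum formula, it is free there.
\end{proof}

\section{Semi-homogeneous sheaves}\label{sc:types}

Fix $N$ and write $\phi=\phi_N$. Let $u$ and $v$ be integer polynomials in $\phi$. We say that a sheaf or complex $\cS$ on $\oJ$ has \emph{type} $(u,v)$ if
\[t_{u(L)}^*\cS\otimes P_{v(L)}\simeq\cS\qquad\text{for all }L\in J.\]
The same definition applies on $\tJ$. Thus $N$ has type $(1,\phi)$ and $\oP_F$ has type $(1,0)$. By \eqref{eq:exchange}, $\cS$ has type $(u,v)$ if and only if $\FF(\cS)$ has type $(v,-u)$.

The estimates that we prove below for the supports and degrees of Fourier--Mukai transforms, and the formulas for Euler characteristics, can be checked after extending $\kkk$. In proving them, we assume that $\kkk$ is uncountable.

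Let $Y\subset\oJ$ be a closed subvariety, with normalization $\epsilon:\tY\to Y$. By the Ramanujam--Samuel theorem \cite[21.14.1]{EGA}, the pullback of $\cF$ to $C^0\times\tY$ extends to a line bundle on $\tC\times\tY$. We may take the extension to have degree zero. It defines a morphism
\[q:\tY\to\tJ,\qquad q(y)|_{C^0}\simeq\epsilon(y)|_{C^0},\qquad\epsilon^*P_L\simeq q^*P_{\nu^*L}.\]
Only countably many line bundles on $\tC$ are trivial on $C^0$. Hence $q$ is equivariant for every smooth connected subgroup of $J$ that preserves $Y$.

\begin{proposition}\label{pp:types}
Let $\cS$ be a coherent sheaf of type $(u,v)$ on $\oJ$ or on $\tJ$. Let $e$ be the number of $i\le\tg$ with $u(\lambda_i)v(\lambda_i)>0$. Then
\[H^j(\cS)=0\qquad\text{for }j>\dim\supp\cS-e.\]
If $(u,v)=(1,\phi)$, then $\chi(\cS)$ is an integer multiple of $\chi(\iota^*N)$.
\end{proposition}
\begin{proof}
Let $A=u(\tJ)$, and suppose first that $\cS$ is a sheaf on a coset of $A$. After a translation, it is a sheaf on $A$. Since $u$ is symmetric, it restricts to an isogeny $w:A\to A$. The symmetric endomorphism $uv$ of $\tJ$ equals $\phi_M$ for some line bundle $M$, and $M|_A$ has $e$ positive eigenvalues.

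The sheaf $w^*\cS\otimes M^{-1}$ is translation invariant. It is therefore an iterated extension of elements of $\Pic^0(A)$ \cite[Example~3.2]{Muk}, and so is $w_*O$. By the theorem of Mumford and Kempf,
\[H^j(\cS\otimes w_*O\otimes Q)=H^j(w^*(\cS\otimes Q))=0\]
for $j>\dim A-e$ and $Q\in\Pic^0(A)$. Take the largest $j$ such that $H^j(\cS\otimes Q)\ne0$ for some $Q$. Choose $Q'$ such that $w_*O\otimes Q'$ has $Q$ as its last quotient. Then $H^j(\cS\otimes w_*O\otimes Q')$ surjects onto $H^j(\cS\otimes Q)$, so $j\le\dim A-e$.

Next, let $\cS$ be any sheaf of type $(u,v)$ on $\tJ$, and let $f:\tJ\to\tJ/A$ be the quotient. If $I$ is the ideal of a fiber of $f$, the first case applies to $I^k\cS/I^{k+1}\cS$. By the theorem on formal functions, $R^jf_*\cS=0$ for $j>\dim A-e$. All direct images have support of dimension at most $\dim\supp\cS-\dim A$. The Leray spectral sequence gives the vanishing on $\tJ$.

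On $\oJ$, we use induction on $\dim\supp\cS$. The components of the support are invariant under $u(J)$. Filtering by products of their ideals, we may assume that $\cS$ is a sheaf on an invariant subvariety $Y$, with support $Y$. The kernel and cokernel of $\cS\to\epsilon_*\epsilon^*\cS$ have type $(u,v)$ and smaller support. So it is enough to treat $\epsilon^*\cS$. The sheaf $R^iq_*\epsilon^*\cS$ has type $(u,v)$ and support of dimension at most $\dim Y-i$. The Leray spectral sequence again gives the vanishing.

The same reduction proves the last claim, because a sheaf of type $(1,\phi)$ on $\tJ$ is an iterated extension of line bundles algebraically equivalent to $\iota^*N$.
\end{proof}

\begin{proposition}\label{pp:support}
For all $a\ge0$, we have $\dim(\supp\FF(N)\cap\oJ_a)\le g-n_0-a$.
\end{proposition}
\begin{proof}
Put $W=\supp\FF(N)$ and $G_0=\prod_{d_s=0}G_s$. Let $A_0\subset\tJ$ be the largest abelian subvariety killed by $\phi$. Then $n_0=\dim G_0+\dim A_0$. For $F\in\oJ$, consider the closed set
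\[T_F=\{L\in J:L\otimes F\in W\}.\]

First, $T_F$ meets each coset of $G_0$ in a finite set. Indeed, by Proposition~\ref{pp:invertible}, $W$ lies in the open set of sheaves that are invertible at every $s$ with $d_s=0$. By Lemma~\ref{lm:orbit}, $G_0$ acts freely on the points of this open set. Its orbits there are closed and affine, while $W$ is complete.

Second, $\dim\nu^*(T_F)\le\tg-\dim A_0$. To see this, set $\psi=\prod_{d_s\ne0}(\phi-d_s)$ and $E=(\nu^*)^{-1}(A_0)$. By Proposition~\ref{pp:degrees}, $\phi\psi$ kills $G$. It therefore induces a homomorphism $A_0=E/G\to G$, which must vanish. So $\psi(E)\subset\ker\phi$, and $\nu^*\psi(E)=A_0$.

Let $Y$ be a component of $W$. Some cohomology sheaf $\cS$ of $\FF(N)$ has generic rank $r>0$ after pullback to $\tY$. It has type $(\phi,-1)$, so $\cS\otimes P_L\simeq\cS$ for $L\in\ker\phi$. Taking determinants on the normal variety $\tY$, we find that $q^*P_x^{\otimes r}$ is trivial for all $x\in A_0$.

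Let $A_1\subset\tJ$ be the abelian subvariety generated by differences of points of $q(\tY)$. The map $\Pic^0(A_1)\to\Pic(\tY)$ has finite kernel. So $A_0$ is killed by the surjection $\tJ\to\Pic^0(A_1)$, and
\[\dim q(\tY)\le\dim A_1\le\tg-\dim A_0.\]
Since $\nu^*(T_F)$ lies in countably many translates of the sets $q(\tY)$, the second claim follows.

Together, the two claims give $\dim T_F\le g-n_0$. This bounds the fibers of the action map $J\times(W\cap\oJ_a)\to\oJ_a$. Now use $\dim\oJ_a\le g-a$.
\end{proof}

\section{The theta bundle}

\begin{proposition}\label{pp:theta}
For every $F\in\oJ$, the complex $\cG_F=\FF^{-1}(\Theta\otimes\oP_F)[-g]$ lies in $D^{\le0}$.
\end{proposition}
\begin{proof}
Changing $\kappa$ tensors $\Theta$ with some $P_L$, so we may assume that $\theta(\zeta)\ne0$. The cohomology sheaves of $\Theta\otimes\oP_F\otimes^L\oP_{F'}^\vee$ have type $(1,1)$. Hence Proposition~\ref{pp:types} gives
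\begin{equation}\label{eq:delta}
H^j(\oJ,\Theta\otimes\oP_F\otimes^L\oP_{F'}^\vee)=0\qquad\text{for }j>\delta.
\end{equation}

We apply Lemma~\ref{lm:duality}(ii) three times. Each time, $\cK$ is the direct image of a maximal Cohen--Macaulay sheaf under a base change of $p$. So $\cK\in D^{\ge0}$, and $\DD\cK\in D^{\le0}$ by relative duality. Each step is proved for an arbitrary curve, so the next step may use it on all fibers of $\cC\to B$.

\emph{Step 1: $R\Gamma(\oJ,\Theta)\simeq\kkk$.}
We first show that $H^\delta(\Theta)=0$ when $\delta>0$. Use the construction of Section~\ref{sc:types} with $Y=\oJ$. The sheaf $\epsilon_*\omega_\tY\subset\omega_\oJ\simeq O$ is the conductor ideal, which is $J$-invariant. Applying Proposition~\ref{pp:types} to the quotient, we see that $H^\delta(\omega_\tY\otimes\Theta)\to H^\delta(\Theta)$ is surjective. By the same proposition, the sheaves $R^iq_*(\omega_\tY\otimes\Theta)$ have no higher cohomology.

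By equivariance, $q$ becomes a product after the smooth base change $J\to\tJ$. Its fiber $Y_0$ is normal and projective of pure dimension $\delta>0$. Since $\Theta$ is ample,
\[H^\delta(Y_0,\omega_{Y_0}\otimes\Theta)=H^0(Y_0,\Theta^{-1})^*=0.\]
So $R^\delta q_*(\omega_\tY\otimes\Theta)=0$, and $H^\delta(\Theta)=0$.

Together with \eqref{eq:delta}, this shows that $\cK=Rp_*\Theta$ satisfies the hypothesis of the lemma with $e=1$. Thus $\DD\cK$ is a torsion-free sheaf of rank one on $B$. The section $\theta$ is nonzero on every fiber, so its dual $\DD\cK\to O_B$ is surjective. Hence $\cK\simeq O_B$.

\emph{Step 2: $R\Gamma(\oJ,\Theta\otimes\oP_F)\simeq\kkk$ for all $F$.}
The bundle $\Theta\otimes P_L$ is a translate of $\Theta$. So the set $Z\subset\oJ$ where the claim fails is closed and $J$-invariant, and it misses $J$ by Step~1. In view of \eqref{eq:delta}, the lemma applies with $e=1$ to $\cK=Rp_{1,*}(\oP\otimes p_2^*\Theta)$ on $\ocJ$.

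On the generic fiber, $\cK\simeq(-1)^*\Theta^{-1}$. By Lemma~\ref{lm:duality}(i), after shrinking $B$ we get an inclusion of sheaves $\DD\cK\subset\Theta'$. Here $\Theta'$ is the theta bundle of $\omega_C\otimes\kappa^{-1}$.

The derived restriction of $\DD\cK$ to $\oJ$ is $\FF^{-1}(\Theta^{-1})$, and
\[R\Gamma(\FF^{-1}(\Theta^{-1}))\simeq R\Hom(O_\zeta[-g],\Theta^{-1})\simeq\kkk.\]
By base change, a generator extends to a section $\xi$ of $\DD\cK$ near $\oJ$. The composition $O_\zeta[-g]\to\Theta^{-1}\xrightarrow{\theta}O$ is nonzero, because $\theta(\zeta)\ne0$. Applying $\FF^{-1}$, we see that $\xi$ does not vanish at $\zeta$.

Near $\zeta$ we have $\DD\cK=\Theta'$. So $\xi|_\oJ$ is a nonzero section of $\Theta'$, and by Step~1 it vanishes exactly on the theta divisor. Off this divisor, $\DD\cK=\Theta'$ and $\cK$ is a line bundle. Thus $Z$ lies in the theta divisor. This divisor does not contain $\iota(\tJ)$, because a general line bundle of degree $\tg-1$ on $\tC$ has no sections. By Lemma~\ref{lm:orbit}, $Z$ is empty.

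\emph{Step 3.}
On $\ocJ\times_B\ocJ$, take
\[\cK=Rp_{13,*}(p_{12}^*\oP\otimes p_2^*\Theta\otimes p_{23}^*\oP^\vee).\]
The sheaf in parentheses is maximal Cohen--Macaulay, since it is flat over the middle factor with such fibers. The fibers of $\cK$ are the complexes in \eqref{eq:delta}. So for $j>0$, the sheaf $H^j(\cK)$ is supported over curves with $\delta\ge j$. By Step~2, it is also supported where neither $F$ nor $F'$ is invertible. Hence the lemma applies with $e=2$, and $\DD\cK$ is reflexive.

On the generic fiber, $\DD\cK$ is the pullback of $\Theta'$ under the difference map. This is $P^{\pm1}$ tensored with theta bundles from the two factors. By Lemma~\ref{lm:duality}(i), $\DD\cK$ is locally isomorphic to $\oP$ or to $\oP^\vee$. It is therefore maximal Cohen--Macaulay, and $\cK$ is a sheaf. Finally, $\cG_F$ is the derived restriction of $\cK$ to $\{F\}\times\oJ$.
\end{proof}

\section{Proof of Theorems \ref{th:A} and \ref{th:B}}

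\begin{proof}[Proof of Theorem~\ref{th:A}(i)]
Put $t(N)=n_-+n_0=\#\{i:\lambda_i\le0\}$. We claim that
\begin{equation}\label{eq:top}
\FF(N)\in D^{\le t(N)}.
\end{equation}
This holds for $N\otimes\Theta^{-m}$ with $m\gg0$, since then $t=g$. So it suffices to deduce \eqref{eq:top} for $N\otimes\Theta$ from \eqref{eq:top} for $N$.

By \eqref{eq:parseval}, the fiber of $\FF(N\otimes\Theta)$ at $F$ is
\[R\Gamma(N\otimes\Theta\otimes\oP_F)\simeq R\Gamma(\FF(N)\otimes^L\cG_F)[g].\]
The complex $\FF(N)$ has type $(\phi,-1)$. The complex $\cG_F$ has type $(1,-1)$, and hence also type $(\phi,-\phi)$. So their tensor product has type $(\phi,-1-\phi)$. It lies in $D^{\le t(N)}$ by Proposition~\ref{pp:theta}, and its support has dimension at most $g-n_0$ by Proposition~\ref{pp:support}.

Apply Proposition~\ref{pp:types} to its cohomology sheaves. The number $e$ counts the $i\le\tg$ with $-1<\lambda_i<0$. Since the $d_s$ are integers, it counts all $\lambda_i$ in this interval. The fiber therefore vanishes in degrees above
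\[t(N)+(g-n_0)-e-g=\#\{i:\lambda_i\le-1\}=t(N\otimes\Theta).\]
This proves \eqref{eq:top}.

By Serre duality, $H^j(N\otimes\oP_F)^*\simeq H^{g-j}(N^{-1}\otimes\oP_{F^\vee})$. By \eqref{eq:top} for $N^{-1}$, this vanishes for $j<n_-$. So $\FF(N)$ is locally a complex of free modules in degrees $n_-,\dots,n_-+n_0$. Its support has codimension at least $n_0$ in the Cohen--Macaulay scheme $\oJ$.

By the acyclicity lemma, this complex is a free resolution of length $n_0$ of its last cohomology sheaf $\cE_N$. This sheaf is nonzero because $\FF$ is an equivalence, and it is Cohen--Macaulay of pure codimension $n_0$. By Proposition~\ref{pp:support} with $a=1$, no component of its support lies in $\oJ-J$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:A}(ii) and~\ref{th:B}(i)]
Restrict $\ocJ$ to a smoothing of $C$ over $\kkk[[t]]$. The geometric generic fiber is an abelian variety $A$. The specialization map
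\[H^\bullet(\oJ,\mathbb Q_\ell)\to H^\bullet(A,\mathbb Q_\ell)\]
is a ring homomorphism that commutes with the trace maps. It sends the Todd class of the virtual tangent bundle to $1$, because this bundle extends over the family.

Let $\gamma$ and $\vartheta$ be the images of $c_1(N)$ and $c_1(\Theta)$. Note that $\gamma$ is defined even if $N$ does not extend. If a vector bundle $E$ does extend, the Riemann--Roch theorem for local complete intersections \cite[Corollary~18.3.1]{Fu} gives
\[\chi(\oJ,N\otimes E)=\int_Ae^\gamma\,\mathrm{ch}(E_A).\]
In particular, $\chi(N)=(N^g)/g!$, and $f(x)=\chi(N\otimes\Theta^x)=\int_Ae^{\gamma+x\vartheta}$ is a monic polynomial of degree $g$.

For $m\gg0$, the vector bundle $\FF(\Theta^m)$ extends, with Chern character $m^ge^{-\vartheta/m}$ on $A$ \cite[Proposition~3.11]{Muk}. So \eqref{eq:parseval} gives an identity of polynomials in $m$:
\begin{equation}\label{eq:hilbert}
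\chi(\FF(N)\otimes\Theta^m)=m^gf(-1/m).
\end{equation}

By Theorem~\ref{th:A}(i), the left-hand side has degree $g-n_0$. Hence $f$ vanishes at $0$ to order $n_0$. Applying this to $N\otimes\Theta^{-d}$, we see that $f$ vanishes at each integer $-d$ to order $\#\{i:\lambda_i=d\}$.

By Proposition~\ref{pp:types}, $f(x)/\prod_{i\le\tg}(x+\lambda_i)$ is an integer for all large integers $x$. So this quotient is a polynomial, which accounts for the non-integral $\lambda_i$. Therefore $f(x)=\prod_{i=1}^g(x+\lambda_i)$, and both statements follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}(iii)]
By Proposition~\ref{pp:degrees} and the hypothesis, $\phi(J)$ contains $G_s$ whenever $d_s\ne0$. Hence $\dim\phi(J)\ge g-n_0$. The set $W=\supp\cE_N$ is invariant under $\phi(J)$ and has dimension $g-n_0$. So its dense subset $W\cap J$ is a finite union of cosets of $\phi(J)$.

Let $Q=J/\phi(J)$. Let $h:J\to Q$ be the projection multiplied by $m=\prod_{d_s\ne0}d_s$. This is a smooth surjection. When $d_s\ne0$, the map $h$ is also the projection composed with $-(m/d_s)(\phi-d_s)$. By Proposition~\ref{pp:degrees}, it extends to a $J$-equivariant morphism
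\[h:V=J\cup\bigcup_{d_s\ne0}V_s\to Q.\]

By Proposition~\ref{pp:invertible}, $W-V$ lies in $\oJ_2$. By Proposition~\ref{pp:support}, it has codimension at least two in $W$. Since $\cE_N$ is Cohen--Macaulay,
\[\End(\cE_N|_V)=\End(\cE_N)=\End(N)=\kkk.\]
The set $h(W\cap V)$ is finite. Functions on an affine neighborhood of this set act on $\cE_N|_V$, and they must act by scalars. So $\cE_N|_V$ is a sheaf on a single scheme-theoretic fiber $h^{-1}(x)$.

Since $J\to Q$ is smooth, $V$ is isomorphic to $Q\times h^{-1}(x)$ \'etale locally over $Q$. Hence $\cE_N|_V$ has finite projective dimension on $h^{-1}(x)$. It is also maximal Cohen--Macaulay there, so it is locally free. As it has only scalar endomorphisms, its support is one connected component of $h^{-1}(x)$.

This component meets $J$. So it is a translate of the component $Z$ of $h^{-1}(0)$ that contains $\zeta$. Put $J_N=Z\cap J$. This is the stabilizer of $Z$ in $\ker(h|_J)$, so it is a smooth subgroup with identity component $\phi(J)$. The rank is given by the leading coefficient in Theorem~\ref{th:A}(ii).
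\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}(ii)--(iv)]
By base change,
\[H^{n_-+i}(\oJ,N)=\mathrm{Tor}_{n_0-i}(\cE_N,O_\zeta).\]
If $\zeta\in\supp\cE_N$, the minimal free resolution of $\cE_N$ at $\zeta$ has length exactly $n_0$. This gives (ii). In the situation of (iii), the resolution is a sum of $r_N$ Koszul complexes of $J_N\subset J$, which gives the formula.

If $N$ is ample, then $(N^g)\ne0$ and $H^0(N^m)\ne0$ for $m\gg0$. So $n_0=n_-=0$. Conversely, suppose that all $\lambda_i$ are positive, and let $H$ be a very ample power of $\Theta$. For $m\gg0$, part (ii) shows that $N^m\otimes H^{-1}$ is $0$-regular with respect to $H$. It is therefore globally generated, and $N$ is ample.
\end{proof}

\section{The Picard group}

\begin{proof}[Proof of Theorem~\ref{th:C}]
Suppose that all $\lambda_i$ vanish. By Theorem~\ref{th:A}(i) and~(ii), $\cE_N$ is the structure sheaf of a point $L\in J$. So $N\simeq P_L^{-1}$. This proves that both maps are injective. Conditions (i) and (ii) are necessary by the definition of $\phi_N$ and Proposition~\ref{pp:degrees}.

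Conversely, let $(\phi,(d_s))$ satisfy (i) and (ii). If $g\le1$, these are the invariants of a power of $\Theta$. So assume that $g\ge2$, and hence that $\chr\kkk\ne2$.

\emph{A symmetric bundle on $C\times C$.}
Let $\sigma$ be the involution of $C\times C$. Let $X$ be the complement of the points $(s,s)$, $s\in\Sigma$, and put $\cD=O_X(-\Delta)$. The map $\phi\circ\alpha:C^0\to J$ defines a line bundle $\cK$ on $C^0\times C$, trivial on the two axes through $(c_0,c_0)$. By (ii), $\cK$ extends to $X$ in such a way that $\cK\otimes\cD^{-d_s}$ extends to a line bundle at $(s,s)$.

Therefore $\cK\otimes\sigma^*\cK^{-1}$ extends to $C\times C$ and defines a morphism $C\to J$. By (i), its image lies in the affine group $G$, so it is constant. Hence $\sigma^*\cK\simeq\cK$. Since $H^0(X,O)=\kkk$, we can lift $\sigma$ to an involution of $\cK$ that acts trivially along the diagonal. We do the same for $\cD$. Put $d_x=0$ for $x\in C^0$. By averaging, $\cK\otimes\cD^{-d_x}$ has a $\sigma$-invariant generator at $(x,x)$ for every $x\in C$.

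\emph{A bundle on the Hilbert scheme.}
The bundle $\bigotimes_{i<j}p_{ij}^*\cK$ on $(C^0)^n$ descends to a line bundle $\cK_n$ on $(C^0)^{[n]}$. For $\cD$ in place of $\cK$, this construction gives the determinant $\cD_n$ of the tautological bundle, which is defined on all of $C^{[n]}$.

Let $Z\in C^{[n]}$ have length $n_x$ at $x$. Near $Z$, the scheme $C^{[n]}$ is \'etale locally $\prod_xC^{[n_x]}$. Choose an invariant generator as above at each $(x,x)$ with $x\in Z$. Choose also a generator of $\cK$ at $(x,y)$ for each pair of distinct points of $Z$. Their product identifies $\cK_n$ with $\boxtimes_x\cD_{n_x}^{d_x}$, and so extends $\cK_n$ across $Z$.

Other choices multiply this identification by a unit on $\prod_x\mathrm{Sym}^{n_x}C$, which pulls back to a unit on $\prod_xC^{[n_x]}$. The extension agrees with those defined at nearby points, because $\cD_n$ is multiplicative in disjoint unions. Thus $\cK_n$ extends to a line bundle on $C^{[n]}$.

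Take $n\gg0$. The divisor $\{Z\ni c_0\}$ is a relative hyperplane for $\alpha_n$. After a twist by a multiple of it, $\cK_n$ becomes $\alpha_n^*N$ for some line bundle $N$ on $\oJ$.

For $D\in(C^0)^{[n-1]}$, put $L=O((n-1)c_0-D)$, and restrict to the curve $c\mapsto c+D$. Up to factors independent of $D$, the bundle $\cK_n$ gives $\phi(L)$, while $\alpha_n^*N$ gives $\phi_N(L)$. Hence $\phi_N=\phi$. The subschemes of length two at $s$, together with a fixed divisor in $C^0$, form a Hecke line on which $\cD_n$ has degree one. Hence $d_s(N)=d_s$.

\emph{Finite index.}
Let $\kkk$ be the algebraic closure of a finite field. Then the extension $J$ of $\tJ$ by $G$ has finite order. So, given an element of $\NS(\tJ)\oplus\ZZ^\Sigma$, we may replace it by a multiple $(M,(d_s))$ for which some $\phi\in\End(J)$ induces $\phi_M$ on $\tJ$ and $d_s$ on each $G_s$.

Since $\phi-d_s$ kills $G_s$, the map $(\phi-d_s)\circ\alpha$ is regular at the points of $\tC$ over $s$. Its restriction to the conductor subscheme over $s$ is a point of $J$ with values in a finite $\kkk$-algebra, so it has finite order. After we pass to a further multiple, this restriction is zero. The map then descends to $C^0\cup\{s\}$, which is condition (ii).
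\end{proof}

\end{document}
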